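\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\zr}{\mathbb{Z}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\er}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oA}{\overline{A}}

\title{Localization of random walks in one-dimensional random environment: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every recurrent nearest-neighbour random walk in an i.i.d.\ random environment on $\zr$, other than the simple symmetric walk, is localized in the sense of Sinai and Golosov: its distance at time $n$ to a site determined by the environment is tight. No moment, uniform ellipticity or domain of attraction hypothesis is made. More generally, we give a necessary and sufficient condition for localization which also covers transient walks: the area under the exponential of an excursion of the potential above its past minimum must have a slowly varying tail. We identify the limit of the quenched law and of the occupation measure. The proofs rest on cutting exponential functionals of the potential at its descending ladder times.
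\end{abstract}

\section{Introduction and main results}

Let $\omega=(\omega_x,\,x\in\zr)$ be i.i.d.\ random variables with values in $(0,1)$, under a probability $\pr$. Given $\omega$, let $(X,P_\omega)$ be the Markov chain started at $0$ which jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. The annealed law is $\PP=\pr\otimes P_\omega$. The \textit{potential} $V$ is defined by
$$V(0)=0,\qquad V(x)-V(x-1)=\log\rho_x,\qquad \rho_x:=\frac{1-\omega_x}{\omega_x},\qquad x\in\zr.$$
We exclude the simple symmetric walk, $\rho_0\equiv1$. Up to a reflection of $\zr$ we may then assume, as we always will, that
\begin{equation}\label{standing}
\liminf_{x\to+\infty}V(x)=-\infty,\qquad \pr\text{-a.s.}
\end{equation}
Solomon \cite{So} proved that $X$ is recurrent if the random walk $(V(x),x\ge0)$ oscillates, and that $X_n\to+\infty$ if it drifts to $-\infty$. For background see \cite{Ze}.

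Solomon's criterion needs no hypothesis on the law of $\omega_0$. The question addressed here is whether the best known phenomenon of this model, the confinement of $X_n$ near a site chosen by the environment, can be decided in the same generality. We first describe what is known.

In the recurrent case the classical hypotheses are
\begin{enumerate}
\item[(S1)] $\er(\log\rho_0)=0$;
\item[(S2)] $\log\rho_0$ is bounded, or at least has a finite variance.
\end{enumerate}
In this setting Sinai \cite{Si} found sites $b_n(\omega)$, of order $(\log n)^2$, such that $X_n-b_n=o((\log n)^2)$ in probability. Golosov \cite{Go}, working on the half-line, proved the much stronger fact that the recentred position converges in law with no normalization. Gantert, Peres and Shi \cite{GPS} obtained the corresponding result for the occupation measure, for bounded $\log\rho_0$. Kawazu, Tamura and Tanaka \cite{KTT1,KTT2} extended Sinai's theorem, and Golosov's theorem in the setting of diffusions, to asymptotically self-similar potentials. For a random walk this amounts to
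\begin{enumerate}
\item[(KTT)] $V$, suitably rescaled, converges to a strictly stable process.
\end{enumerate}

In the transient case the usual hypothesis, due to Kesten, Kozlov and Spitzer \cite{KKS}, is
\begin{enumerate}
\item[(KKS)] $\log\rho_0$ is not arithmetic, and $\er(\rho_0^\kappa)=1$, $\er(\rho_0^\kappa\log^+\rho_0)<\infty$ for some $\kappa>0$;
\end{enumerate}
see \cite{BK} for weaker versions. For $\kappa<1$, Enriquez, Sabot and Zindy \cite{ESZ} used the excursions of $V$ to show that $X_n$ lies near the bottom of a deep valley, but this valley is not determined by $\omega$.

To our knowledge, all earlier proofs of localization for recurrent walks use a scaling limit of $V$ or moment conditions. These serve to rule out ties between valleys and to show that a valley is not too wide for its depth. A general potential has no scaling limit. It may look Gaussian along some scales, have an apparent drift along others, and be dominated by a single jump along still others.

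We have two aims: to show that recurrence alone implies localization, and to determine exactly which transient walks are localized.

\begin{defi}
The walk $X$ is \emph{localized} if there are measurable functions $b_n=b_n(\omega)$ such that
\begin{equation}\label{loc}
\eta(K):=\sup_{n\ge0}\PP(|X_n-b_n|>K)\longrightarrow0,\qquad K\to\infty.
\end{equation}
A random variable $H$ is \emph{long-tailed} if $\pr(H>h)>0$ for all $h$, and $\pr(H>h+1)\sim\pr(H>h)$ as $h\to\infty$.
\end{defi}

The answer is expressed through the first excursion of $V$ above its past minimum. Its length, its height and the area under its exponential are
$$\tau=\min\{x\ge1:V(x)<0\},\qquad H=\max_{0\le x<\tau}V(x),\qquad A=\sum_{0\le x<\tau}e^{V(x)}.$$

\begin{teo}\label{teo1}
The following assertions are equivalent:
\begin{enumerate}
\item[(a)] $X$ is localized;
\item[(b)] $t\mapsto\pr(A>t)$ is positive and slowly varying at infinity;
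\item[(c)] $H$ is long-tailed.
\end{enumerate}
When they hold, $\pr(A>t)\sim\pr(H>\log t)$ as $t\to\infty$. They hold whenever $X$ is recurrent.
\end{teo}

Thus the walk is localized for every non-degenerate law of $\log\rho_0$ which is centred or symmetric, however heavy or irregular its tails.

The method comes from Rivero's study \cite{Ri} of exponential functionals of L\'evy processes. There the path is cut at its descending ladder times, so that the functional becomes a discounted sum of excursion areas. The areas are then estimated by means of the identity between the occupation measure of an excursion and the ascending renewal measure. Neither step requires moments or scaling. We apply this decomposition to the exponential functionals which give the invariant measure, the exit probabilities and the exit times of $X$. The tail equivalence in Theorem~\ref{teo1} is an analogue, at index zero, of Theorem~2 in \cite{Ri}.

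We next describe the centre and the limit law. Assume (c), let $n\ge2$, and put $h=\log n$. Let $c^+$ be the smallest $x\ge0$ such that $V(x)-\min_{[0,x]}V>h$, and $c^-$ the largest $x\le0$ such that $V(x)-\min_{[x,0]}V>h$. Let $b^+$ and $b^-$ be the leftmost minimizers of $V$ on $[0,c^+]$ and on $[c^-,0]$. As in the classical case \cite{Ke}, we choose between them by putting
$$J^+=\Big(\max_{[0,b^+]}V\Big)\vee\big(V(b^+)+h\big),\qquad J^-=\Big(\max_{[b^-,0]}V\Big)\vee\big(V(b^-)+h\big),$$
\begin{equation}\label{bn}
b_n=b^+\ \text{ if } J^+\le J^-,\qquad b_n=b^-\ \text{ otherwise.}
\end{equation}
Let $W=(W_x,x\in\zr)$ be the \textit{infinite valley}, that is, $V$ conditioned to stay non-negative to the right of $0$ and positive to the left of $0$. Its precise definition is given before Lemma~\ref{profile}; in the transient case it can take the value $+\infty$. To avoid questions of parity we record the edge crossed at time $n$,
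$$Y_n:=X_n\wedge X_{n+1}.$$
Nothing is lost, since $X_n$ is the element of $\{Y_n,Y_n+1\}$ with the parity of $n$.

\begin{teo}\label{teo2}
Assume that $H$ is long-tailed, for instance that $X$ is recurrent, and define $b_n$ by (\ref{bn}). Consider the random probabilities on $\zr$
$$\mu_n(x)=P_\omega(Y_n=b_n+x),\qquad L_n(x)=\frac1n\#\{0\le k<n:Y_k=b_n+x\}.$$
Then $\sum_ze^{-W_z}<\infty$ a.s., and under $\PP$ the pair $(\mu_n,L_n)$ converges in law in $\ell^1(\zr)\times\ell^1(\zr)$ to $(\mu,\mu)$, where
$$\mu(x)=\frac{e^{-W_x}}{\sum_{z\in\zr}e^{-W_z}},\qquad x\in\zr.$$
In particular $Y_n-b_n$ converges in law to $\er(\mu(\cdot))$.
\end{teo}

Theorems~\ref{teo1} and~\ref{teo2} are proved in Section~\ref{sec3}, using the estimates of Section~\ref{sec2}.

A transient walk with $\er(\rho_0^s)<\infty$ for some $s>0$ is never localized. Indeed, $\er(\rho_0^{r})<1$ for small $r>0$, and then $\pr(H>h)\le e^{-rh}$. Our last result, proved in Section~\ref{sec4}, gives an explicit condition in the other direction, together with the limit law of the position.

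\begin{teo}\label{teo3}
Assume that $X$ is transient, so that $\er(\tau)<\infty$.
\begin{enumerate}
\item[(i)] If $t\mapsto\pr(\rho_0>t)$ is positive and slowly varying at infinity, then $X$ is localized.
\item[(ii)] If $X$ is localized, then under $\PP$ the variable $\pr(A>n)X_n/\er(\tau)$ converges in law to a standard exponential variable.
\end{enumerate}
\end{teo}

Assertion (ii) can be seen as the case $\kappa=0$ of the theorem in \cite{KKS}. A result of this kind was obtained by Singh \cite{Sg} for a diffusion in a stable potential with drift.

A related problem, which we leave open, is to characterize the environments for which the quenched law is carried by a tight number of valleys, as one expects under (KKS) with $\kappa<1$.

\section{Some preliminaries}\label{sec2}

We refer to \cite{Fe}, Chapter XII, for the fluctuation theory used below. In this section $S$ is a random walk with $S_0=0$ and $\pr(S_1=0)<1$, and $\D$ is one of the half-lines $[0,\infty)$ and $(0,\infty)$. The results will be applied to
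\begin{equation}\label{twowalks}
S_k=V(k),\quad \D=[0,\infty),\qquad\text{and to}\qquad S_k=V(-k),\quad \D=(0,\infty).
\end{equation}
The letter $C$ denotes finite constants depending only on the law of $S_1$, and $\|\cdot\|$ is the norm of $\ell^1(\zr)$.

Let $\tau=\min\{k\ge1:S_k\notin\D\}$, and let $0=\tau_0<\tau_1=\tau<\tau_2<\dots$ be the descending ladder times obtained by iterating $\tau$. Put $Z_l=-S_{\tau_l}$, with $Z_l=\infty$ if $\tau_l=\infty$. The $l$-th excursion is the path $(S_{\tau_{l-1}+k}-S_{\tau_{l-1}},\,0\le k\le\tau_l-\tau_{l-1})$. We set
$$H=\sup_{k<\tau}S_k,\qquad A=\sum_{k<\tau}e^{S_k},\qquad Q=\sum_{k<\tau}e^{-S_k},$$
and write $H_l,A_l,Q_l$ for the same functionals of the $l$-th excursion. Let
$$\widehat U(dx)=\sum_{l\ge0}\pr(Z_l\in dx),\qquad U(dx)=\sum_{k\ge0}\pr(S_k\in dx,\,k<\tau).$$
By the duality lemma, $U$ is the renewal measure of the ascending ladder heights, which are weak if $\D$ is closed and strict if $\D$ is open. So $U$ and $\widehat U$ are renewal measures of possibly defective laws on $[0,\infty)$ different from $\delta_0$. In particular they give uniformly bounded mass to intervals of length one.

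The first assertion below is the discrete form of the representation in \cite{Ri}.

\begin{lemma}\label{ladder}
\begin{enumerate}
\item[(i)] On $\{\tau_l<\infty\}$ we have $\sum_{k<\tau_l}e^{S_k}=\sum_{i=1}^le^{-Z_{i-1}}A_i$.
\item[(ii)] For each $\lambda>0$ there is $C_\lambda<\infty$ such that, for all $z\in\re$,
$$\er\sum_{k\ge0}e^{-\lambda S_k}1_{\{S_0,\dots,S_k\ge z\}}\le C_\lambda e^{-\lambda z},\qquad
\er\sum_{k\ge0}e^{\lambda S_k}1_{\{S_0,\dots,S_k\le z\}}\le C_\lambda e^{\lambda z}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is obtained by grouping the terms by excursions. Do the same for the first sum in (ii), with $\D=[0,\infty)$. The indicator equals one along the excursion $l+1$ if $Z_l\le-z$, and vanishes otherwise. So the expectation equals
$$\int_{[0,-z]}e^{\lambda x}\,\widehat U(dx)\int_{[0,\infty)}e^{-\lambda x}\,U(dx)\le C_\lambda e^{-\lambda z}.$$
The second bound is the first one for $-S$.
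\end{proof}

For the rest of the section we assume that $\liminf S_k=-\infty$. The excursions are then finite and i.i.d., and $\er(e^{-Z_1})<1$. We write
$$q(h)=\pr(H>h),\quad h\in\re,\qquad\quad \oA(t)=\pr(A>t),\quad t>0.$$

\begin{lemma}\label{osc}
If $S$ oscillates, then $H$ is long-tailed.
\end{lemma}

\begin{proof}
As $\pr(S_1>0)>0$, we have $q>0$. By the Markov property at the first passage above $h>0$,
$$q(h+1)\ge q(h)\,\pr\big(S\text{ enters }(1,\infty)\text{ before }(-\infty,-h]\big).$$
The last probability tends to $\pr(\sup_kS_k>1)=1$.
\end{proof}

For $x\ge0$, consider the walk $x+S$ killed at the first time $k\ge1$ at which it is outside $\D$. Let $p_h(x)$ be the probability that it exceeds $h$ before being killed. Let $g_h(x)$ be the expected sum of $e^{x+S_k}$ over the times $k\ge0$ which precede both the killing and the first passage above $h$. Put
$$u(x)=1+\sum_{l\ge1}\pr(x-Z_l\in\D)\le C(1+x).$$
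If $q(h)>0$, let $b(h)$ be the starting time of the first excursion of height larger than $h$, and let $c(h)$ be the first time $k>b(h)$ such that $S_k-S_{b(h)}>h$.

\begin{lemma}\label{est}
Assume that $H$ is long-tailed. For $x,r\ge0$ and $h>0$:
\begin{enumerate}
\item[(i)] $p_{h-r}(x)\le Ce^{x/2+r/4}q(h)$, and $p_h(x)/q(h)\to u(x)$ as $h\to\infty$;
\item[(ii)] $g_h(x)\le Ce^{x/2}e^hq(h)$;
\item[(iii)] $\displaystyle\er\sum_{0\le i\le j<b(h)}e^{S_j-S_i}\le Ce^h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The killing can only occur at a ladder time. Decomposing according to the excursion during which $h$ is first exceeded, we get, for all real $h$,
$$p_h(x)=q(h-x)+\sum_{l\ge1}\er\Big(q(h-x+Z_l);\ x-Z_l\in\D,\ \max_{k<\tau_l}(x+S_k)\le h\Big)\le u(x)q(h-x).$$
We have $q>0$, and $q(h-1)\le e^{1/4}q(h)$ for large $h$. Hence $q(h-y)\le Ce^{y/4}q(h)$ for all $y\ge0$ and all $h$. This gives the bound, and the limit follows by dominated convergence.

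(ii) Let $r\ge0$ be an integer. To visit $(h-r-1,h-r]$, the killed walk must exceed $h-r-1$. From that time on, the expected number of visits to this interval before the passage above $h$ is at most $Ce^{r/4}$, by Lemma~\ref{ladder}(ii) with $\lambda=1/4$. Therefore
$$g_h(x)\le C\sum_{r\ge0}e^{h-r}e^{r/4}p_{h-r-1}(x)\le Ce^{x/2}e^hq(h).$$

(iii) The first $l-1$ excursions have height at most $h$ with probability $(1-q(h))^{l-1}$, and these numbers add up to $1/q(h)$. So it suffices to bound by $Ce^hq(h)$ the expected contribution of the pairs with $i$ in the first excursion. By the Markov property at time $i$ and (ii), the pairs with $j$ also in the first excursion contribute at most
$$\int e^{-x}g_h(x)\,U(dx)\le Ce^hq(h).$$
The pairs with $j$ in the excursion $l\ge2$ contribute at most
$$\er\big(Q_1e^{-(Z_{l-1}-Z_1)}A_l;\,H_l\le h\big)\le\er(Q)\,\big(\er e^{-Z_1}\big)^{l-2}g_h(0).$$
As $\er(Q)=\int e^{-x}U(dx)<\infty$, we conclude by summing over $l$ and using (ii).
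\end{proof}

\begin{lemma}\label{area}
The function $\oA$ is positive and slowly varying if and only if $H$ is long-tailed. In that case $\oA(t)\sim q(\log t)$.
\end{lemma}

\begin{proof}
Put $t=e^h$ and let $B>1$. Since $A\ge e^H$, we have $q(h)\le\oA(t)$.

If $H$ is long-tailed, Markov's inequality and Lemma~\ref{est}(ii) give
$$\oA(Bt)\le q(h)+\frac{g_h(0)}{Bt}\le\Big(1+\frac CB\Big)q(h)\sim\Big(1+\frac CB\Big)q(\log(Bt)).$$
As $B$ is arbitrary, $\oA(t)\sim q(\log t)$, which is slowly varying.

Conversely, let $\theta$ be the first $k$ such that $\sum_{j\le k}e^{S_j}>t$, so that $\{\theta<\tau\}=\{A>t\}$. On $\{A>Bt,\,H\le h\}$ we have $\theta<\tau$ and
$$\sum_{j\ge\theta}e^{S_j}1_{\{S_\theta,\dots,S_j\le h\}}>(B-1)t.$$
By Lemma~\ref{ladder}(ii), the conditional mean of this sum given the past at time $\theta$ is at most $Ct$. Hence $\oA(Bt)\le q(h)+C\oA(t)/(B-1)$. If $\oA$ is slowly varying, we let $t\to\infty$ and then $B\to\infty$ to get $q(\log t)\sim\oA(t)$.
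\end{proof}

The function $u$ is superharmonic for the killed walk, see \cite{BD}. The walk \textit{$S$ conditioned to stay in $\D$} is the process $S^\uparrow$ on $[0,\infty]$, started at $0$ and absorbed at $\infty$, such that
\begin{equation}\label{htr}
\er\big(F(S^\uparrow_1,\dots,S^\uparrow_m);\,S^\uparrow_m<\infty\big)=\er\big(F(S_1,\dots,S_m)u(S_m);\,m<\tau\big),\qquad m\ge1.
\end{equation}
This definition makes sense for any non-zero walk. Let $\D'$ be the other half-line. The infinite valley of $(S,\D)$ is the process indexed by $\zr$ whose right half is $S$ conditioned to stay in $\D$, and whose left half is an independent copy of $-S$ conditioned to stay in $\D'$. The process $W$ of Theorem~\ref{teo2} is the infinite valley of the first pair in (\ref{twowalks}). That of the second pair is then $(W_{-x},x\in\zr)$.

Define
$$w^h(x)=e^{-(S_{b(h)+x}-S_{b(h)})}1_{\{0\le b(h)+x<c(h)\}},\qquad x\in\zr.$$
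Let $w^{h,m}$ be obtained from $w^h$ by replacing by zero the entries that lie to the left of the last $m$ excursions before $b(h)$.

\begin{lemma}\label{profile}
Assume that $H$ is long-tailed, and let $W$ be the infinite valley of $(S,\D)$. Then $w^h$ converges in law in $\ell^1(\zr)$ to $e^{-W}$ as $h\to\infty$, and
\begin{equation}\label{trunc}
\lim_{m\to\infty}\limsup_{h\to\infty}\er\|w^h-w^{h,m}\|=0.
\end{equation}
\end{lemma}

\begin{proof}
The number $N$ of excursions before $b(h)$ is geometric, and tends to infinity. Given $N$, these excursions are i.i.d.\ and conditioned on $H\le h$. The next one is independent of them and conditioned on $H>h$. So the two halves of $w^h$ are independent, and we treat them separately.

\textit{The right half.} Let $\sigma$ be the first passage time above $h$. Put $\widetilde S_k=S_k$ for $k<\sigma$, and $\widetilde S_k=\infty$ for $k\ge\sigma$. If $F$ is bounded and vanishes when its last argument is large, then
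$$\er\big(F(\widetilde S_1,\dots,\widetilde S_m)\mid H>h\big)=\er\Big(F(S_1,\dots,S_m)\frac{p_h(S_m)}{q(h)};\ m<\tau\wedge\sigma\Big).$$
By Lemma~\ref{est}(i), this converges to the right side of (\ref{htr}). If $F$ is continuous on $[0,\infty]^m$, then $F(x_1,\dots,x_m)-F(x_1,\dots,x_{m-1},\infty)$ is a uniform limit of such functions. By induction on $m$, the finite-dimensional laws of $\widetilde S$ converge to those of $S^\uparrow$. The same lemma gives
$$\er\Big(\sum_{k\ge m}e^{-\widetilde S_k}\,\Big|\,H>h\Big)\le C\sum_{k\ge m}\er\big(e^{-S_k/2};\,k<\tau\big).$$
This is the remainder of a convergent series, so the convergence holds in $\ell^1$.

\textit{The left half.} The $i$-th excursion counted backwards from $b(h)$ contributes to $\er\|w^h\|$ at most
$$\er(Q\mid H\le h)\,\er(e^{-Z_1}\mid H\le h)^{i-1}.$$
This proves (\ref{trunc}). For fixed $m$, the last $m$ excursions converge in total variation to unconditioned ones. So the left half converges to $e^{-R}$, where $R$ is the path obtained by reading i.i.d.\ excursions backwards, one after the other.

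It remains to see that $R$ is $-S$ conditioned to stay in $\D'$. This is Tanaka's construction \cite{Ta}, and we recall the argument. Decompose according to the excursion which contains the $m$-th step of $R$, and reverse the order of the excursions up to that one. This gives
$$\er F(R_1,\dots,R_m)=\sum_{j\ge0}\er\Big(F\big((S_{j+m-k}-S_{j+m})_{1\le k\le m}\big);\ j<\tau,\ j+m\text{ is a ladder time}\Big).$$
The arguments of $F$ are independent of $(S_0,\dots,S_j)$ and distributed as $(-S_1,\dots,-S_m)$. On $\{j<\tau\}$, the time $j+m$ is a ladder time if and only if they all lie in $\D'$ and the last one, $y$, satisfies $y-S_j\in\D'$. Summing over $j$ produces the weight $U(\{x:y-x\in\D'\})$. By duality this is the function $u$ of the pair $(-S,\D')$.
\end{proof}

\section{Proof of Theorems~\ref{teo1} and~\ref{teo2}}\label{sec3}

We call $\{x,x+1\}$ the edge $x$. The chain $X$ is the walk which gives conductance $e^{-V(x)}$ to this edge, and it is reversible with respect to $\pi(x)=e^{-V(x-1)}+e^{-V(x)}$. Let $P^x_\omega$ be its law when started at $x$, and let $T_x$ be the hitting time of $x$. Reversibility implies
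\begin{equation}\label{rev}
P^x_\omega(X_k=z)\le\pi(z)/\pi(x).
\end{equation}
For $a\le x\le d$ with $a<d$, we have the classical formulae (see \cite{Ze})
\begin{equation}\label{exit}
P^x_\omega(T_a<T_d)=\frac{\sum_{j=x}^{d-1}e^{V(j)}}{\sum_{j=a}^{d-1}e^{V(j)}},\qquad
E^x_\omega(T_a\wedge T_d)\le2\sum_{j=x}^{d-1}\sum_{i=a}^{j}e^{V(j)-V(i)}.
\end{equation}
The inequality holds because the expected number of visits to $z\in(a,d)$ before $T_a\wedge T_d$ is at most $\pi(z)\sum_{j=x\vee z}^{d-1}e^{V(j)}$.

The two theorems will be deduced from the next two lemmas, whose proofs come afterwards.

\begin{lemma}\label{valley}
Assume that $H$ is long-tailed, and define $b_n$ by (\ref{bn}). There are sites $a_n<b_n<c_n$, depending only on $\omega$, such that as $n\to\infty$:
\begin{enumerate}
\item[(i)] $\min\{V(a_n),V(c_n)\}-V(b_n)-\log n\to\infty$ in probability;
\item[(ii)] $w_n(x):=e^{-(V(b_n+x)-V(b_n))}1_{\{a_n<b_n+x<c_n\}}$ converges in law in $\ell^1(\zr)$ to $e^{-W}$;
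\item[(iii)] $T_{b_n}/n\to0$ in $\PP$-probability.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{nec}
If $X$ is transient and localized, then $\oA$ is positive and slowly varying.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{teo2}]
For a non-negative $w\in\ell^1(\zr)$ with $w(0)=1$, consider the walk with conductances $w$, and put $\mu^w=w/\|w\|$. Let $d_k(w)$ be the $\ell^1$ distance between $\mu^w$ and the law of $Y_k$, for this walk started at $0$. Let $r_k(w)$ be the expected $\ell^1$ distance between $\mu^w$ and the empirical law of $Y_0,\dots,Y_{k-1}$, for the stationary walk. We need three facts.

First, $d_k$ and $r_k$ are bounded and continuous. This follows from Scheff\'e's lemma, because the probability of each finite path is continuous in $w$. That remains true when the path uses an edge whose conductance tends to zero, since its probability then tends to zero.

Second, if the support of $w$ is an interval, the walk is irreducible and positive recurrent on the corresponding sites, with period two. Hence $d_k(w)\to0$ and $r_k(w)\to0$. This applies to $e^{-W}$, so Lemma~\ref{valley}(ii) gives
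\begin{equation}\label{mix}
\lim_{k\to\infty}\lim_{n\to\infty}\er\big(d_k(w_n)+r_k(w_n)\big)=0.
\end{equation}

Third, these quantities control all later times. For the walk started at $0$, the sequence $(Y_k)$ is a time-inhomogeneous Markov chain whose transitions preserve $\mu^w$. So $d_k(w)$ is non-increasing in $k$. Also, the stationary law gives mass at least $1/(2\|w\|)$ to the site $0$. Cutting time into blocks of length $k$, we see that for the walk started at $0$ the empirical law of $Y_0,\dots,Y_{m-1}$ is at expected distance at most $2\|w\|(r_k(w)+2k/m)$ from $\mu^w$.

After time $T_{b_n}$, the chain $X-b_n$ can be coupled with the walk with conductances $w_n$ so that they agree until $X$ crosses one of the edges $a_n$, $c_n$. By (\ref{rev}), the quenched probability of such a crossing within $n+1$ steps is at most
$$(n+1)\big(e^{-V(a_n)}+e^{-V(c_n)}\big)e^{V(b_n)}.$$
This tends to $0$ in probability by Lemma~\ref{valley}(i). Now use Lemma~\ref{valley}(iii), the third fact, (\ref{mix}) and the tightness of $\|w_n\|$. We obtain
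$$\|\mu_n-\mu^{w_n}\|+\|L_n-\mu^{w_n}\|\longrightarrow0\qquad\text{in }\PP\text{-probability}.$$
Since $w\mapsto\mu^w$ is continuous, Lemma~\ref{valley}(ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo1}]
The equivalence of (b) and (c), and the tail estimate, are Lemma~\ref{area}. As $|X_n-Y_n|\le1$, Theorem~\ref{teo2} shows that (c) implies (a). If $X$ is recurrent, (c) holds by Lemma~\ref{osc}, and hence so do (a) and (b). If $X$ is transient, (a) implies (b) by Lemma~\ref{nec}.
\end{proof}

We turn to the two lemmas. In the first one, the point is to separate $J^+$ from $J^-$ by one of a few deterministic levels, to which Lemma~\ref{ladder} can be applied.

\begin{proof}[Proof of Lemma~\ref{valley}]
Recall that $h=\log n$. The two walks in (\ref{twowalks}) are independent, and their times $b(h)$ are $b^+$ and $-b^-$. In the transient case the second walk drifts to $+\infty$, and its last excursion is counted as having infinite height. If $S$ is either walk and $J$ is the corresponding variable $J^\pm$, then for all real $y$,
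\begin{equation}\label{J}
J\le y\quad\Longleftrightarrow\quad S\text{ enters }(-\infty,y-h]\text{ before }(y,\infty),
\end{equation}
time $0$ included. The direct implication is clear. Conversely, suppose that the first entrance in $(-\infty,y-h]$ occurs at a time $m$ before which $S\le y$. Then $m$ is a ladder time, and the earlier excursions have height less than $h$. So $b(h)\ge m$ and $S_{b(h)}\le y-h$. Moreover $S\le S_m+h\le y$ on $[m,b(h)]$. Hence $J\le y$.

\textit{Step 1: separation.} For an integer $K\geq 1$ put
$$G^+_y=\{J^+\le y-K,\ J^->y\},\qquad G^-_y=\{J^-\le y-K,\ J^+>y\}.$$
We claim that, if $K=K_n\to\infty$ slowly enough, there are deterministic sets $\mathcal Y_n$ of at most $K$ levels such that
\begin{equation}\label{sep}
\pr\Big(\bigcup_{y\in\mathcal Y_n}(G^+_y\cup G^-_y)\Big)\longrightarrow1.
\end{equation}

In the transient case take $K\le h/4$ and the single level $y=h-K$. By (\ref{J}), the event $G_y^+$ holds as soon as $\sup_{x\ge0}V(x)\le h-2K$ and $\inf_{x\le0}V(x)>-K$. So $\pr(G^+_y)\to1$, and the event $G_y^-$ can be ignored in this case.

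In the recurrent case we first show that, for fixed $r>0$,
\begin{equation}\label{anti}
\sup_y\pr(y<J\le y+r)\longrightarrow0,\qquad h\to\infty.
\end{equation}
By (\ref{J}), on this event $S$ leaves $(y-h,y]$ upwards and leaves $(y+r-h,y+r]$ downwards. Stop $S$ at its first exit from $(y+r-h,y]$. If it is then above $y$, it must afterwards go down by at least $h-r$ before going up by more than $r$. Otherwise it must go up by at least $h-r$ before going down by more than $r$. The probabilities of these two events do not depend on $y$, and they tend to zero because $S$ oscillates.

By (\ref{anti}), we can let $K\to\infty$ so slowly that $K\sup_y\pr(|J^\pm-y|\le K)\to0$. Let $\mathcal Y_n$ consist of the quantiles of $J^+$ of orders $i/K$, $1\le i<K$. Each component of $\re\setminus\mathcal Y_n$ contains $J^+$ with probability at most $1/K$. By independence, $J^+$ and $J^-$ lie in the same component with probability at most $1/K$. With probability tending to one, both are at distance larger than $K$ from $\mathcal Y_n$. This proves (\ref{sep}).

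In both cases, (\ref{sep}) implies that $|J^+-J^-|\to\infty$ in probability. We also take $K\to\infty$ slowly enough that
\begin{equation}\label{same}
\pr\big(b(h-K)=b(h+K)\big)=q(h+K)/q(h-K)\longrightarrow1
\end{equation}
for the first walk and, in the recurrent case, for the second one too. The latter is possible by Lemma~\ref{osc}.

\textit{Step 2: the valley.} We work on $G^+_y$, where $b_n=b^+=:b$, and on the event in (\ref{same}). If several levels $y\in\mathcal Y_n$ are possible we use the smallest. Note that $y\ge K$, since $J^+\ge0$. Let $a=a_n$ be the largest $x<0$ such that $V(x)>y$, and let $c_n=c(h+K)$. By the definition of $J^+$ and by (\ref{J}),
$$V\le y-K\ \text{ on }[0,b],\qquad V(b)\le y-K-h,\qquad V>y-h\ \text{ on }(a,0].$$
In particular $V(a_n)$ and $V(c_n)$ exceed $V(b)+h+K$, as required in (i). Put
$$\Sigma_1=\sum_{0\le j\le b}e^{V(j)},\qquad\Sigma_2=\sum_{a<i<0}e^{-V(i)},\qquad\Sigma_3=\sum_{0\le i\le j<b}e^{V(j)-V(i)}.$$
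Lemma~\ref{ladder}(ii) gives $\er(\Sigma_1;G^+_y)\le Ce^{y-K}$ and $\er(\Sigma_2;G^+_y)\le Ce^{h-y}$. We apply Markov's inequality for each $y\in\mathcal Y_n$. Outside an event of probability at most $CKe^{-K/4}$, we get $\Sigma_1\le e^{y-3K/4}$ and $\Sigma_2\le e^{h-y+K/4}$, and hence
\begin{equation}\label{sums}
\Sigma_1e^{-V(a)}\le e^{-3K/4},\qquad\Sigma_2e^{V(b)}\le e^{-3K/4},\qquad\Sigma_1\Sigma_2\le ne^{-K/2}.
\end{equation}
Since $b=b(h-K)$, Lemma~\ref{est}(iii) shows that $\Sigma_3/n\to0$ in probability. By (\ref{exit}),
$$P_\omega(T_a<T_{b+1})\le\Sigma_1e^{-V(a)},\qquad
E_\omega(T_a\wedge T_{b+1})\le2\big(\Sigma_1e^{-V(a)}+\Sigma_1\Sigma_2+\Sigma_3+\|w^{h+K}\|\big).$$
The last norm accounts for the terms with $j=b$ and $i\geq 0$, and it is tight by Lemma~\ref{profile}. So $T_{b+1}/n\to0$ in probability on these events, and $T_b\le T_{b+1}$.

On $G^-_y$ we use the reflection $x\mapsto1-x$. It turns $X$ into the walk in the potential $V(-\,\cdot)$ started at $1$, and the site $b^-$ into $|b^-|+1$. The time needed to reach that site from $1$ is stochastically smaller than from $0$. So the same construction and the same bounds apply. On the remaining event, whose probability tends to zero, put $a_n=b_n-1$ and $c_n=b_n+1$. This proves (i) and (iii).

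\textit{Step 3: the profile.} By the second bound in (\ref{sums}), $\|w_n-w^{h+K}\|\to0$ in probability on $\{J^+\le J^-\}$, where $w^{h+K}$ refers to the first walk. We show that this event does not bias the profile: for every bounded Lipschitz function $f$ on $\ell^1(\zr)$,
\begin{equation}\label{indep}
\er\big(f(w^{h+K});\,J^+\le J^-\big)-\er f(e^{-W})\,\pr(J^+\le J^-)\longrightarrow0.
\end{equation}
Fix $m$, and condition on there being at least $m$ excursions before $b^+$, an event whose probability tends to one. Let $b'$ be the time at which the last $m$ of them start, and put $J'=(\max_{[0,b']}V)\vee(V(b')+h)$. These $m$ excursions and the following one are independent of $(J',J^-)$. On the event in (\ref{same}) they determine $w^{h+K,m}$.

Moreover $0\le J'-J^+\le V(b')-V(b^+)$, and the right side is tight. As $|J^+-J^-|\to\infty$, the events $\{J^+\le J^-\}$ and $\{J'\le J^-\}$ differ by an event of vanishing probability. Hence the covariance of $f(w^{h+K,m})$ and $1_{\{J^+\le J^-\}}$ tends to zero. Letting $m\to\infty$ and using Lemma~\ref{profile}, we get (\ref{indep}).

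In the transient case $\pr(J^+\le J^-)\to1$. In the recurrent case the same argument applies on $\{J^+>J^-\}$, and the limit is again $e^{-W}$, because the infinite valley of the second walk is the reflection of $W$. This proves (ii).
\end{proof}

For Lemma~\ref{nec} we assume that $X$ is transient and that (\ref{loc}) holds for some sequence $(b_n)$. We start with two inequalities. For $x<k\le\infty$ define the exponential functional
$$I_x^k=\sum_{x\le j<k}e^{V(j)-V(x)},$$
and for $1\le k<\infty$ put
$$\gamma_k=\max_{0\le x<k}I^k_x,\qquad\delta_k=\sup_jP_\omega(T_k=j).$$
By (\ref{exit}), $P^{x+1}_\omega(T_k<T_x)=1/I_x^k$. For $0\le x<k$, a decomposition at the last crossing of the edge $x$ before $T_k$ gives $P_\omega(T_k=j)\le\sum_iP^{x+1}_\omega(T_k=j-i<T_x)$. Therefore
\begin{equation}\label{delta}
\delta_k\le1/\gamma_k.
\end{equation}
Let $k\le x<k'\le\infty$, with $T_\infty=\infty$. Starting from $k$ or from $0$, the number of jumps from $x$ to $x+1$ before $T_{k'}$ is geometric with mean $I_x^{k'}$. So the edge $x$ is crossed at most $2I_x^{k'}$ times on average. The Markov property at $T_k$ then gives
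$$P_\omega(Y_n=x,\,n<T_{k'})\le2\delta_kI^{k'}_x.$$
On $\{|X_n-b_n|\le K\}$ there are at most $2K+2$ possible values for $Y_n$. Hence, for all $n$, $k<k'$ and $\epsilon>0$,
\begin{equation}\label{shallow}
\PP\big(Y_n\ge k,\ n<T_{k'},\ \delta_kI^{k'}_{Y_n}\le\epsilon\big)\le\chi(\epsilon):=\inf_{K\ge1}\{\eta(K)+4(K+1)\epsilon\}.
\end{equation}
By (\ref{loc}), $\chi(\epsilon)\to0$ as $\epsilon\to0$.

\begin{proof}[Proof of Lemma~\ref{nec}: case $\pr(\rho_0>1)=0$]
We show that this case cannot occur. Here $\er(\rho_0)<1$, so $\er(I_0^\infty)<\infty$. Under $P_\omega$ the variables $T_{x+1}-T_x$, $x\ge0$, are independent and integer valued, and their atoms have mass at most $\omega_x\vee(1-\omega_x)$. The Kolmogorov--Rogozin inequality \cite{Ro} gives
$$\delta_k\le C\Big(\sum_{0\le x<k}\omega_x\wedge(1-\omega_x)\Big)^{-1/2}\longrightarrow0,\qquad\pr\text{-a.s.}$$
Before time $N$ only edges $x<N$ can be crossed. So (\ref{shallow}), with $k'=\infty$, yields for every $B>0$
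$$\frac1N\sum_{n<N}\PP(Y_n\ge k)\le\chi(\epsilon)+\pr(\delta_k>\epsilon/B)+2\,\er\big(I_0^\infty;\,I_0^\infty>B\big).$$
The left side tends to $1$ as $N\to\infty$. The right side is smaller than $1/2$ if we choose $\epsilon$ small, $B$ large and then $k$ large. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{nec}: case $\pr(\rho_0>1)>0$]
For some $m$, with positive probability the first $m$ steps of $V$ are positive and add up to at least $\log2$. If moreover the first excursion of $V(m+\cdot)-V(m)$ has area larger than $t$, then $A>2t$. So $\oA(t)\le C_1\oA(2t)$ for all $t>0$, and in particular $\oA>0$. Fix $p\ge1$ such that $2^p>C_1$. Then
\begin{equation}\label{moment}
\er\big((A\wedge2t)^p\big)\le\sum_{i\ge0}(2^{1-i}t)^p\,\oA(2^{-i}t)\le Ct^p\oA(t).
\end{equation}
Suppose that $\oA$ is not slowly varying. Since it is monotone, there are $\beta>0$ and a sequence of values $t\to\infty$ along which $\oA(2t)\le(1-\beta)\oA(t)$. We work along this sequence, and put $k=\lceil1/\oA(t)\rceil$.

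\textit{Step 1: a trap of size $t$.} We claim that there are constants $c_0,C_0>0$ such that, for large $t$, the event
$$\mathcal E=\{t<\gamma_k\le C_0t\}$$
has probability at least $c_0$. Let $k_1=\lfloor k/(2\er\tau)\rfloor$. The probability that $\max_{l\le k}A_l\le2t$ and $\max_{l\le k_1}A_l>t$ is at least
$$\big(1-\oA(t)\big)^k\Big(1-\big(1-\beta\oA(t)\big)^{k_1}\Big),$$
which has a positive limit. Also $\pr(\tau_{k_1}\le k)\to1$. When these three conditions hold, $\gamma_k>t$.

For the upper bound, a site $0\le x<k$ belongs to some excursion $l\le k$. By Lemma~\ref{ladder}(i), on $\{\max_{i\le k}A_i\le2t\}$ we have
$$I^k_x\le\sum_{i=l}^ke^{-(Z_{i-1}-Z_{l-1})}(A_i\wedge2t).$$
The two factors in each term are independent. By Minkowski's inequality and (\ref{moment}), the $p$-th moment of the right side is at most $Ct^p\oA(t)$. A union bound over $l\le k$ gives
$$\pr\Big(\gamma_k>C_0t,\ \max_{i\le k}A_i\le2t\Big)\le C\,C_0^{-p}.$$
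The claim follows by taking $C_0$ large.

We also need that few sites carry such a trap: for each $\epsilon>0$,
\begin{equation}\label{few}
\er\big(\#\{0\le x<k:I^k_x>\epsilon t\};\,\mathcal E\big)\le C_\epsilon,
\end{equation}
with $C_\epsilon$ independent of $t$. Indeed, $I^k_x=1+\rho_{x+1}I^k_{x+1}$ is a Markov chain as $x$ decreases from $k-1$. From any state above $\epsilon t$, it exceeds $C_0t$ within $m$ steps with probability at least $c>0$, where $m$ and $c$ do not depend on $t$. So its expected number of visits to $(\epsilon t,\infty)$ before it exceeds $C_0t$ is at most $m/c$.

\textit{Step 2: the crossing time is of order $t$.} Let $\mathcal E'$ be the event $\mathcal E$ for the environment shifted by $k$, and put
$$\Theta=\#\{n<T_k:Y_n\ge0\},\qquad\Theta'=\#\{n<T_{2k}:Y_n\ge k\}.$$
The event $\mathcal E$ and the quenched law of $\Theta$ depend only on $\omega_1,\dots,\omega_{k-1}$. By the Markov property at $T_k$, the pairs $(1_{\mathcal E},\Theta)$ and $(1_{\mathcal E'},\Theta')$ are i.i.d.\ under $\PP$. The variable $T_k-\Theta$ is at most the total time spent on negative edges, which is finite. The variable $T_{2k}-T_k-\Theta'$ has the same law. So both are tight.

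Let the integer $N\ge k$ be a median of $\Theta$ given $\mathcal E$. For large $t$, with probability at least $c_0^2/5$, the events $\mathcal E$ and $\mathcal E'$ hold, $\Theta\le N\le\Theta'$, and the two tight variables add up to at most $N$. In that case at least $N$ of the steps counted by $\Theta'$ occur before time $3N$. Hence
$$\frac{c_0^2}5N\le\sum_{n<3N}\PP\big(\mathcal E\cap\mathcal E',\ Y_n\ge k,\ n<T_{2k}\big)\le3N\chi(\epsilon)+2C_0C_\epsilon t.$$
For the last inequality we used (\ref{delta}) and (\ref{shallow}) on $\{I^{2k}_{Y_n}\le\epsilon t\}$. The other edges are counted by (\ref{few}), and on $\mathcal E'$ each of them is crossed at most $2C_0t$ times on average before $T_{2k}$.

Fix $\epsilon$ such that $3\chi(\epsilon)\le c_0^2/10$. We obtain $2N\le Bt$ for a constant $B$. Since $\PP(\mathcal E,\,\Theta\le N)\ge c_0/2$, it follows that $\PP(\mathcal E,\,T_k\le Bt)\ge c_0/3$ for large $t$. With $c_1=c_0/6$, the event
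$$\mathcal G=\mathcal E\cap\{P_\omega(T_k\le Bt)\ge c_1\}$$
therefore has probability at least $c_1$.

\textit{Step 3: the quenched law splits.} On $\mathcal G$, the function $n\mapsto P_\omega(T_k\le n)$ starts at $0$, has increments at most $1/t$ by (\ref{delta}), and reaches $c_1$ by time $Bt$. For large $t$ it thus lies in $[c_1/2,c_1]$ for at least $c_1t/3$ integers $n\le Bt$.

Fix integers $K,s\ge1$. Let $\Lambda$ be the time between $T_k$ and the last visit of $X$ to $(-\infty,k+2K]$. It is finite, and its law under $\PP$ does not depend on $k$. For the above values of $n$,
$$P_\omega(X_n<k)\ge1-c_1\ge\frac{c_1}2,\qquad P_\omega(X_n>k+2K)\ge\frac{c_1}2-\frac st-P_\omega(\Lambda\ge s).$$
The interval $[b_n-K,b_n+K]$ misses one of these two half-lines. Summing over $n$ and integrating over $\mathcal G$, we get
$$(Bt+1)\,\eta(K)\ge\frac{c_1t}3\Big(\frac{c_1^2}2-\frac st-\PP(\Lambda\ge s)\Big).$$
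Let $t\to\infty$ and then $s\to\infty$. This gives $\eta(K)\ge c_1^3/(6B)$ for every $K$, which contradicts (\ref{loc}).
\end{proof}

\section{Proof of Theorem~\ref{teo3}}\label{sec4}

\subsection{Proof of assertion (i)}

The hypothesis says that the variables $\xi_j=\log\rho_j$ are long-tailed. By Theorem~\ref{teo1}, it is enough to show that $H$ is long-tailed too. Fix $\epsilon>0$, and choose $R>0$ such that
\begin{equation}\label{R}
\pr(\xi_1>s+1)\ge(1-\epsilon)\pr(\xi_1\ge s),\qquad s\ge R.
\end{equation}
Since $\pr(\xi_1\le R)<1$, there is $\lambda>0$ such that $r:=\er(e^{\lambda\xi_1};\,\xi_1\le R)<1$. The probability that $V$ exceeds $h$ before making a step larger than $R$ is at most $e^{-\lambda h}/(1-r)$. This is $o(q(h))$, because $q(h)\ge\pr(\xi_1>h)=e^{-o(h)}$. Hence the disjoint events
$$E^j_h=\{\xi_1,\dots,\xi_{j-1}\le R<\xi_j,\ \text{ and }V(k)>h\text{ for some }j\le k<\tau\},\qquad j\ge1,$$
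satisfy $(1-o(1))q(h)\le\sum_j\pr(E^j_h)\le q(h)$.

Fix all the steps except $\xi_j$. Increasing $\xi_j$ raises the path from time $j$ on. So the set of values of $\xi_j$ for which $E_h^j$ holds is either empty or a half-line $\mathcal J\subset(R,\infty)$, and $E^j_{h+1}$ holds whenever $\xi_j\in\mathcal J+1$. By (\ref{R}), $\pr(E^j_{h+1})\ge(1-\epsilon)\pr(E^j_h)$. Summing over $j$ gives
$$\liminf_{h\to\infty}\frac{q(h+1)}{q(h)}\ge1-\epsilon,$$
and $\epsilon$ is arbitrary.

\subsection{Proof of assertion (ii)}

By Theorem~\ref{teo1}, $H$ is long-tailed and $\oA(n)\sim q(\log n)\to0$. Step 1 in the proof of Lemma~\ref{valley} shows that $b_n=b^+$ with probability tending to one. We have $b^+=\tau_N$, where $N$ is the number of excursions before the first one of height larger than $\log n$. This number is geometric with parameter $q(\log n)$, so $q(\log n)N$ converges in law to a standard exponential variable. Moreover $N\to\infty$ a.s., so $\tau_N/N\to\er(\tau)$ by the strong law of large numbers. Since $X_n-b_n$ is tight by Theorem~\ref{teo2}, the assertion follows.

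\end{document}
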